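\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{plaintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Atp}{Atp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Id}{Id}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sthree}{\mathsf{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\zorn}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}
\title{Presentations of Paige loops and Chein loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we use triality on the autotopy group to obtain presentations in the variety of Moufang loops. We prove that the loop of split octonions of norm one over a field $K\neq\F_2$ is generated by two copies $x_+,x_-$ of $K^3$ subject only to $x_\pm(0)=1$ and $x_\pm(v)x_\pm(w)=x_\pm(v+w)x_\mp(v\times w)$. Over $\F_2$ two more relations suffice. This gives an explicit presentation of every nonassociative finite simple Moufang loop. The same method gives a minimal presentation of the Chein loop $M(H,2)$ in terms of a presentation of the group $H$. Both problems were posed by Vojt\v echovsk\'y in 2003.
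\end{abstract}
\maketitle

\section{Introduction}

A \emph{Moufang loop} is a set $Q$ with a product and a unit $1$ in which the operators $L_a\colon x\mapsto ax$ and $R_a\colon x\mapsto xa$ are bijective and the identities
\[
a(x(ay))=((ax)a)y,\qquad (a(xy))a=(ax)(ya),\qquad ((xa)y)a=x(a(ya))
\]
hold. By \emph{Moufang's theorem}, three elements with $(ab)c=a(bc)$ generate a group, and in particular so do any two elements \cite{Br58}. Moufang loops form a variety, so they can be defined by generators and relations. Unless groups are mentioned, presentations will be understood in this variety.

The basic nonassociative examples come from the split octonions over a field $K$. Let $V=K^3$, with basis $e_1,e_2,e_3$ and the usual dot and cross products. The matrices
\[
\zorn{a}{v}{f}{b},\qquad a,b\in K,\quad v,f\in V,\quad ab-v\cdot f=1,
\]
form a Moufang loop $\Oc^1(K)$ under Zorn's product
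\[
\zorn{a}{v}{f}{b}\zorn{a'}{v'}{f'}{b'}=
\zorn{aa'+v\cdot f'}{av'+b'v-f\times f'}{a'f+bf'+v\times v'}{bb'+f\cdot v'}.
\]
Paige \cite{Pa56} proved that $M^*(K)=\Oc^1(K)/\{\pm1\}$ is simple. Liebeck \cite{Li87} proved that every nonassociative finite simple Moufang loop is one of the \emph{Paige loops} $M^*(\F_q)$. A second family is due to Chein \cite{Ch74}. For any group $H$, the set $M(H,2)=H\cup Hu$ is a Moufang loop with the product of $H$ extended by
\begin{equation}\label{eq:chein}
g(hu)=(hg)u,\qquad (gu)h=(gh^{-1})u,\qquad (gu)(hu)=h^{-1}g.
\end{equation}

At the conference Loops '03, Vojt\v echovsk\'y proposed two problems on these families (see \cite{Pr}):
\begin{enumerate}
\item find presentations for all nonassociative finite simple Moufang loops;
\item find a minimal presentation of $M(H,2)$ with respect to a presentation of $H$.
\end{enumerate}
Concerning the first, he had shown that every $M^*(\F_q)$ is generated by three elements \cite{Vo03a}. To our knowledge, no defining relations for this family were known apart from the multiplication tables. He solved the second problem for finite groups with two generators \cite{Vo03b}. Blok and Gagola \cite[Section 2]{BG} allowed any number of generators. In their theorem $H$ is given as a subgroup of the loop, so its associative law is part of the data. With two generators this law comes for free, but with more it has to be imposed.

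We solve both problems. The answer to the first is independent of the size of the field.

\begin{plaintheorem}
Let $K$ be a field. The loop $\Oc^1(K)$ is presented by the generators $x_\ep(v)$, where $\ep\in\{+,-\}$ and $v\in V$, and the relations
\begin{equation}\label{eq:main}
x_\ep(0)=1,\qquad x_\ep(v)\,x_\ep(w)=x_\ep(v+w)\,x_{-\ep}(v\times w),
\end{equation}
to which, in case $K=\F_2$, we add the two relations
\begin{equation}\label{eq:two}
x_\ep(e_1)\bigl(x_\ep(e_2)\,x_{-\ep}(e_1)\bigr)=x_\ep(e_1+e_2)\,x_{-\ep}(e_1+e_3).
\end{equation}
The further relation $(x_+(e_1)x_-(e_1))^3=1$ gives a presentation of $M^*(K)$.
\end{plaintheorem}

This resembles Steinberg's presentation of a Chevalley group \cite{St68}, but it needs nothing like the Steinberg symbols, even for infinite fields. Each relation in \eqref{eq:main} holds inside a nilpotent subgroup of $\Oc^1(K)$, and none of them prescribes an associator. We also show that every finite Paige loop has a presentation with $3$ generators and at most $430$ relations.

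The answer to the second problem is as follows.

\begin{plaintheorem}
Let $\langle X\mid R\rangle$ be a group presentation of $H$, with $X$ totally ordered and the words of $R$ bracketed in any way. Then $M(H,2)$ is presented by the generators $X\cup\{u\}$, the relations $R$ and
\begin{equation}\label{eq:cheinrel}
u^2=(xu)^2=((xy)u)^2=1,\qquad (xy)z=x(yz),
\end{equation}
where $x,y,z\in X$ and $x<y<z$ among the letters that occur in each relation. If $H$ is free on $X$ and $|X|=n$, then no presentation of $M(H,2)$ has fewer generators, and none with $n+1$ generators has fewer relations.
\end{plaintheorem}

Our tool is the correspondence between Moufang loops and groups with triality, which goes back to Glauberman \cite{Gl68} and Doro \cite{Do78}; see also \cite{GZ06,Ha19}. We use it in the form given by Benkart, Madariaga and P\'erez-Izquierdo \cite[Section 2]{BMP}, who realize the triality on the autotopy group of the loop. They show that this group has no nontrivial normal subgroup fixed pointwise by the triality automorphisms. In the same paper they identify an enveloping algebra by checking defining relations in an associative object with triality. We apply this strategy to a loop given by a presentation. Its relations become relations between autotopies, and their argument on fixed normal subgroups removes the central factors that would otherwise appear.

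Section \ref{sec:triality} collects the facts on autotopies that we need. In Section \ref{sec:roots} we extract the root elements of a group of type $D_4$ from \eqref{eq:main}. Section \ref{sec:paige} contains the presentations of Paige loops, and Section \ref{sec:chein} those of Chein loops. Throughout, operators act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$.

\section{Autotopies and triality}\label{sec:triality}

Let $Q$ be a Moufang loop, and put $U_a=L_aR_a$ and $J\colon x\mapsto x^{-1}$. The triples $(A_1,A_2,A_3)$ of permutations of $Q$ with $(xy)A_1=(xA_2)(yA_3)$ for all $x,y$ form the \emph{autotopy group} $\Atp(Q)$. The group $\Sthree=\langle\rho,\sigma\rangle\cong\Sthree_3$ acts on it by the automorphisms
\[
(A_1,A_2,A_3)^\rho=(JA_2J,A_3,JA_1J),\qquad (A_1,A_2,A_3)^\sigma=(A_3,JA_2J,A_1),
\]
and this action makes $\Atp(Q)$ a group with triality \cite[Theorem 2.2]{BMP}. Consider the autotopies
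\[
E_1(a)=(L_a^{-1},U_a^{-1},L_a),\quad E_2(a)=(U_a,L_a,R_a),\quad E_3(a)=(R_a^{-1},R_a,U_a^{-1}).
\]
For fixed $a$ they commute and their product is $1$. With indices modulo $3$, the definitions and the Moufang identities give
\begin{gather}
E_i(a)^\rho=E_{i+1}(a),\qquad E_1(a)^\sigma=E_1(a)^{-1},\qquad E_2(a)^\sigma=E_3(a)^{-1},\label{eq:action}\\
E_i(a^{-1})=E_i(a)^{-1},\qquad E_i(aba)=E_i(a)E_i(b)E_i(a),\label{eq:aba}\\
E_1(ab)=E_2(a)^{-1}E_1(b)E_3(a)^{-1}=E_3(b)^{-1}E_1(a)E_2(b)^{-1}.\label{eq:product}
\end{gather}
The last line is the product of Grishkov and Zavarnitsine \cite{GZ06} on the set $\{E_1(a)\mid a\in Q\}$. We write $\G(Q)$ for the group generated by all the $E_i(a)$.

\begin{lemma}\label{lem:functor}
If $X$ generates $Q$, then the elements $E_1(x),E_2(x)$ with $x\in X$ generate $\G(Q)$. An epimorphism $Q\to\bar Q$ induces an epimorphism $\G(Q)\to\G(\bar Q)$ with $E_i(a)\mapsto E_i(\bar a)$, and if the latter is injective then so is the former.
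\end{lemma}
\begin{proof}
The first statement follows from \eqref{eq:aba}, \eqref{eq:product} and the images of \eqref{eq:product} under powers of $\rho$. A word in multiplication operators that is trivial on $Q$ is trivial on $\bar Q$, so the induced map is well defined. If it is injective and $\bar a=1$, then $E_1(a)=1$, whence $L_a=\Id$ and $a=1$.
\end{proof}

The next lemma is a variant of the argument in \cite{BMP} mentioned in the introduction.

\begin{lemma}\label{lem:rigid}
Let $X$ generate $Q$. Suppose that $g=(A_1,A_2,A_3)\in\Atp(Q)$ is fixed by $\sigma$ and commutes with $E_1(x)$ for all $x\in X$. If either $g^\rho=g$ or $1A_3=1$, then $g=1$.
\end{lemma}
\begin{proof}
From $g^\sigma=g$ we get $A_1=A_3$. If $g^\rho=g$ then $A_2=A_3$. If $1A_3=1$, then $xA_1=(xA_2)(1A_3)$ gives $A_1=A_2$. In both cases $g=(A,A,A)$ for an automorphism $A$ of $Q$. Evaluating $L_xA=AL_x$ at $1$ shows that $A$ fixes every $x\in X$.
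\end{proof}

\begin{lemma}\label{lem:assoc}
For $a,c\in Q$, the element $d(a,c)=[E_2(a)^{-1},E_3(c)^{-1}]$ is fixed by $\sigma$. Moreover, $(ab)c=a(bc)$ if and only if $d(a,c)$ commutes with $E_1(b)$.
\end{lemma}
\begin{proof}
By \eqref{eq:product},
\begin{align*}
E_1(a(bc))&=E_2(a)^{-1}E_3(c)^{-1}E_1(b)E_2(c)^{-1}E_3(a)^{-1},\\
E_1((ab)c)&=E_3(c)^{-1}E_2(a)^{-1}E_1(b)E_3(a)^{-1}E_2(c)^{-1}.
\end{align*}
These coincide if and only if $d(a,c)E_1(b)=E_1(b)d(a,c)^\sigma$. The case $b=1$ gives the first statement, and the second follows.
\end{proof}

\section{Root elements}\label{sec:roots}

In this section $Q$ is the Moufang loop defined by \eqref{eq:main}, together with \eqref{eq:two} if $K=\F_2$. Our goal is to prove that $\G(Q)$ is a quotient of $\Spin_8(K)$, the universal Chevalley group of type $D_4$ over $K$.

Note that $x_\ep(-v)=x_\ep(v)^{-1}$. For $v\neq0$ we have $v\times V=v^\perp$, so every vector is a cross product. Hence each of the sets $x_+(V)$ and $x_-(V)$ generates $Q$. In the next three lemmas we fix $\ep$ and abbreviate
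\[
x=x_\ep,\qquad y=x_{-\ep},\qquad X_i(v)=E_i(x(v)).
\]

\begin{lemma}\label{lem:flat}
For all $v,w\in V$ we have $x(v)x(w)x(v)=x(2v+w)$.
\end{lemma}
\begin{proof}
Put $a=x(v)$, $b=x(w)$, $c=x(v+w)$ and $z=y(v\times w)$. Relation \eqref{eq:main} for the pairs $(v,w)$, $(-v,v+w)$, $(w,v)$ and $(v,v+w)$ reads
\[
ab=cz,\qquad a^{-1}c=bz^{-1},\qquad ba=cz^{-1},\qquad ac=x(2v+w)z.
\]
The first two equalities give $(ab)z^{-1}=c=a(bz^{-1})$. By Moufang's theorem $a,b,z$ generate a group, and this group contains $c$. Therefore $a(ba)=a(cz^{-1})=(ac)z^{-1}=x(2v+w)$.
\end{proof}

\begin{lemma}\label{lem:defect}
There is a map $\eta\colon V\to\G(Q)$ such that
\begin{equation}\label{eq:defect}
X_1(v)X_1(w)=X_1(v+w)\,\eta(v\times w)
\end{equation}
for all $v,w\in V$. Each $\eta(f)$ is fixed by $\sigma$ and commutes with $X_1(V)$, and its third component sends $1$ to $y(-f)$.
\end{lemma}
\begin{proof}
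Let
\[
c=X_1(-v-w)X_1(v)X_1(w),\qquad c^*=X_1(w)X_1(v)X_1(-v-w).
\]
By Lemma \ref{lem:flat} and \eqref{eq:aba}, $X_1(s)X_1(z)X_1(s)=X_1(z+2s)$ for all $s,z\in V$. Three applications give $c\,X_1(z)\,c^*=X_1(z)$. For $z=0$ this says that $c^*=c^{-1}$, so $c$ commutes with $X_1(V)$. By \eqref{eq:action}, $c^\sigma=(c^*)^{-1}=c$.

Since $c$ commutes with $X_1(v+w)$, we can also write $c=X_1(v)X_1(w)X_1(-v-w)$. Thus its third component is
\begin{equation}\label{eq:third}
p\longmapsto x(v+w)^{-1}\bigl(x(w)(x(v)p)\bigr),
\end{equation}
which sends $1$ to $y(w\times v)$. By Lemma \ref{lem:rigid}, $c$ depends only on $v\times w$.
\end{proof}

\begin{lemma}\label{lem:additive}
The map $\eta$ is a homomorphism from the additive group of $V$.
\end{lemma}
\begin{proof}
The values of $\eta$ lie in the center of the group generated by $X_1(V)$, and $\eta(0)=1$. Set $\delta(f,g)=\eta(f+g)\eta(f)^{-1}\eta(g)^{-1}$, a symmetric function of $f$ and $g$. Expanding $X_1(v)X_1(w)X_1(z)$ by \eqref{eq:defect} in the two possible ways, we obtain
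\[
\eta(v\times w)\,\eta(v\times z+w\times z)=\eta(v\times w+v\times z)\,\eta(w\times z),
\]
that is,
\begin{equation}\label{eq:delta}
\delta(v\times w,v\times z)=\delta(w\times z,v\times z).
\end{equation}
Taking $z\in Kw$ shows that $\delta(f,g)=1$ whenever $f,g$ are linearly dependent.

Now let $f,g$ be independent. Choose $v\neq0$ orthogonal to both, and write $f=v\times w$, $g=v\times z$ and $h=w\times z$. Replacing $w,z$ by $w+\lambda v$, $z+\mu v$ does not change $f$ or $g$, and turns $h$ into $h-\mu f+\lambda g$. By \eqref{eq:delta}, the function $\delta(\,\cdot\,,g)$ takes the value $\delta(f,g)$ on the whole affine plane $h+Kf+Kg$. If $f,f',g$ are independent, then the affine planes obtained from $f$ and $f'$ are not parallel. They meet, so $\delta(f,g)=\delta(f',g)$. It follows that $\delta(\,\cdot\,,g)$ is constant on $V\setminus Kg$. By symmetry, $\delta$ takes one value $m$ on all independent pairs. To show that $m=1$ we distinguish two cases.

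i) \emph{$K\neq\F_2$.} Choose $\lambda\neq0,-1$ and independent $f,g$. The definition of $\delta$ gives
\[
\delta(f+\lambda f,g)\,\delta(f,\lambda f)=\delta(f,\lambda f+g)\,\delta(\lambda f,g),
\]
so $m=m^2$.

ii) \emph{$K=\F_2$.} Take $v=e_2$ and $w=e_1$ in \eqref{eq:third}. By \eqref{eq:two}, the third component of $\eta(e_3)$ sends $y(e_1)$ to $y(e_1+e_3)$. Hence the third components of $\eta(e_1)\eta(e_3)$ and $\eta(e_1+e_3)$ agree at $1$. Lemma \ref{lem:rigid} gives $m=\delta(e_1,e_3)=1$.
\end{proof}

From now on we write $\xi_1^{-\ep}$ for the map $\eta$ attached to $\ep$, and we define
\[
\xi_2^\pm(v)=\xi_1^\pm(v)^\rho,\qquad \xi_3^\pm(v)=\xi_2^\pm(v)^\rho .
\]
Since $\sigma$ fixes $\xi_1^\pm(v)$, it interchanges $\xi_2^\pm(v)$ and $\xi_3^\pm(v)$. Thus $\Sthree$ acts on these elements by permuting the lower index.

\begin{proposition}\label{prop:roots}
The elements $\xi_i^\ep(v)$ generate $\G(Q)$. If $\{i,j,k\}=\{1,2,3\}$, then for all $v,w\in V$ and both signs $\ep$,
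\begin{align}
[\xi_i^\ep(v),\xi_j^{-\ep}(w)]&=1,\label{eq:commute}\\
[\xi_i^\ep(v),\xi_j^{\ep}(w)]&=\xi_k^{-\ep}(w\times v).\label{eq:cross}
\end{align}
\end{proposition}
\begin{proof}
Keep the abbreviations $x,y,X_i$ and put $f=v\times w$. Apply $E_1$ to $x(v)x(w)=x(v+w)y(f)$. Using \eqref{eq:product}, and then the images of \eqref{eq:defect} under $\rho$ and $\rho^2$, we get
\begin{align*}
E_1(y(f))&=X_2(v+w)X_2(-v)\,X_1(w)\,X_3(-v)X_3(v+w)\\
&=\xi_2^{-\ep}(f)\,X_2(w)X_1(w)X_3(w)\,\xi_3^{-\ep}(-f)=\xi_2^{-\ep}(f)\,\xi_3^{-\ep}(-f).
\end{align*}
This holds for both signs and all $f\in V$, so the first statement follows from Lemma \ref{lem:functor}.

Write $p=\xi_2^\ep$, $q=\xi_3^\ep$ and $\eta=\xi_1^{-\ep}$. We have just seen that $X_1(v)=p(v)q(-v)$. Substitute this into \eqref{eq:defect}, and multiply by $p(-v-w)$ on the left and by $q(v+w)$ on the right. Since $p$ and $q$ are homomorphisms, the result is
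\begin{equation}\label{eq:pq}
[p(w),q(v)]=\eta(v\times w)^{q(v+w)}.
\end{equation}
Insert \eqref{eq:pq} into the identity
\[
[p(w),q(v+v')]=[p(w),q(v')]\,[p(w),q(v)]^{q(v')}
\]
and conjugate by $q(-v-v'-w)$. This yields
\[
\eta((v+v')\times w)=\eta(v'\times w)^{q(-v)}\,\eta(v\times w).
\]
By Lemma \ref{lem:additive}, $\eta(v'\times w)$ commutes with $q(v)$ for all $v,v',w$. So $\eta(V)$ commutes with $q(V)$, and \eqref{eq:pq} becomes $[p(w),q(v)]=\eta(v\times w)$. We have proved one instance of each of \eqref{eq:commute} and \eqref{eq:cross}. The action of $\Sthree$ gives the others.
\end{proof}

The elements $\xi_i^\pm(ae_r)$ will account for eighteen roots of $D_4$. The other six come from commutators.

\begin{lemma}\label{lem:transvection}
Let $v,f\in V$ with $v\cdot f=0$. The element $t(v,f)=[\xi_i^+(v),\xi_i^-(f)]$ does not depend on $i$ and is fixed by $\Sthree$. For every $j$ it satisfies
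\begin{equation}\label{eq:transvection}
\xi_j^+(w)^{t(v,f)}=\xi_j^+\bigl(w+(f\cdot w)v\bigr),\qquad
\xi_j^-(g)^{t(v,f)}=\xi_j^-\bigl(g-(v\cdot g)f\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Denote the commutator by $t_i(v,f)$. We may assume that $v,f\neq0$. Let $\{i,j,k\}=\{1,2,3\}$ and write $(w,g)$ for $\xi_j^+(w)\xi_k^-(g)$. By Proposition \ref{prop:roots}, conjugation by $\xi_i^+(v)$ and by $\xi_i^-(f)$ is given respectively by
\[
(w,g)\mapsto(w,g+v\times w)\qquad\text{and}\qquad(w,g)\mapsto(w+f\times g,g).
\]
Since $f\times(v\times w)=(f\cdot w)v$ and $v\times(f\times g)=(v\cdot g)f$, conjugation by $t_i(v,f)$ sends $(w,0)$ to $(w+(f\cdot w)v,0)$ and $(0,g)$ to $(0,g-(v\cdot g)f)$. So $t_i(v,f)$ satisfies \eqref{eq:transvection} for both indices different from $i$. The two linear maps in \eqref{eq:transvection} have determinant $1$ and are inverse transposes of each other, so they are compatible with the cross product. By \eqref{eq:cross}, formulas \eqref{eq:transvection} hold for the index $i$ as well. In particular, $t_1(v,f)$, $t_2(v,f)$ and $t_3(v,f)$ agree modulo the center of $\G(Q)$.

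Choose $v'\in f^\perp\setminus Kv$, and choose $f'$ with $f'\cdot v=0$ and $f'\cdot v'=1$. Then $t_i(v',f)$ commutes with $\xi_i^+(v)$, and therefore
\[
t_i(v',f)^{t_i(v,f')}=[\xi_i^+(v')\xi_i^+(v),\xi_i^-(f)]=t_i(v',f)\,t_i(v,f).
\]
Thus $t_i(v,f)=[t_i(v',f),t_i(v,f')]$. Central factors do not affect a commutator, so this element is independent of $i$. As $\Sthree$ permutes the $t_i(v,f)$, it fixes $t(v,f)$.
\end{proof}

We now need two classical presentations of groups.

\begin{plaintheorem}[{Steinberg; see \cite[\S6]{St68} and \cite[\S9]{Mi71}}]
The group $\SL_3(K)$ is presented by the elementary matrices $y_{rs}(a)$, $r\neq s$, $a\in K$, subject to the following relations:
\begin{itemize}
\item[(a)] $y_{rs}(a)y_{rs}(b)=y_{rs}(a+b)$;
\item[(b)] $[y_{rs}(a),y_{r's'}(b)]=1$ if $s\neq r'$ and $r\neq s'$;
\item[(c)] $[y_{rs}(a),y_{sl}(b)]=y_{rl}(ab)$ if $r\neq l$;
\item[(d)] the relations that hold among the $y_{12}(a)$ and $y_{21}(b)$.
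\end{itemize}
\end{plaintheorem}

\begin{plaintheorem}[{Curtis--Tits; see \cite{Cu65} and \cite[13.32]{Ti74}}]
Let $\psi_1,\psi_2,\psi_3$ be homomorphisms from $\SL_3(K)$ to a group. Assume that they agree on the upper left block $\SL_2(K)$, and that their images of the lower right block $\SL_2(K)$ commute pairwise. Then the images of $\psi_1,\psi_2,\psi_3$ generate a quotient of $\Spin_8(K)$.
\end{plaintheorem}

The second theorem is valid over every field, small ones included; it follows, for instance, from \cite[Theorem 1.1 and Corollary 1.3]{Al16} and \cite[\S6]{St68}.

\begin{proposition}\label{prop:spin}
The group $\G(Q)$ is a quotient of $\Spin_8(K)$.
\end{proposition}
\begin{proof}
Fix $i$. For $\{r,s\}=\{1,2\}$ and $a\in K$, consider the assignment
\[
y_{rs}(a)\mapsto t(-ae_r,e_s),\qquad y_{r3}(a)\mapsto\xi_i^+(ae_r),\qquad y_{3r}(a)\mapsto\xi_i^-(-ae_r).
\]
By Lemma \ref{lem:rigid}, an element of $\G(Q)$ that is fixed by $\Sthree$ is determined by its action by conjugation. Hence a product of elements $t(v,f)$ is determined by the corresponding product of the linear maps in \eqref{eq:transvection}. The linear map on the argument of $\xi_j^+$ attached to $t(-ae_r,e_s)$ is left multiplication by $y_{rs}(a)^{-1}$ on column vectors. This proves (d), which includes (a) for $y_{12}$ and $y_{21}$. It also proves
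\[
[\xi_i^+(ae_r),\xi_i^-(-be_s)]=t(-abe_r,e_s).
\]
From \eqref{eq:transvection} we get
\begin{align*}
[t(-ae_r,e_s),\xi_i^+(be_s)]&=\xi_i^+(abe_r),\\
[\xi_i^-(-ae_r),t(-be_r,e_s)]&=\xi_i^-(-abe_s).
\end{align*}
These three formulas are the relations (c). By \eqref{eq:transvection} again, $t(-ae_r,e_s)$ commutes with $\xi_i^+(Ke_r)$ and $\xi_i^-(Ke_s)$. Together with Lemma \ref{lem:additive}, this gives (b) and the rest of (a). So the assignment extends to a homomorphism $\psi_i\colon\SL_3(K)\to\G(Q)$.

The three homomorphisms agree on the upper left block by Lemma \ref{lem:transvection}. The image of the lower right block under $\psi_i$ is generated by $\xi_i^\pm(Ke_2)$, and these three groups commute pairwise by \eqref{eq:commute} and \eqref{eq:cross}. Finally, the group generated by the images of the $\psi_i$ contains $\xi_i^\pm(Ke_1+Ke_2)$ for all $i$. By \eqref{eq:cross} it also contains $\xi_i^\pm(Ke_3)$, so it equals $\G(Q)$. The Curtis--Tits theorem now applies.
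\end{proof}

\section{Presentations of Paige loops}\label{sec:paige}

We first check that the relations hold in the octonions.

\begin{lemma}\label{lem:model}
The matrices
\[
x_+(v)=\zorn{1}{-v}{0}{1},\qquad x_-(v)=\zorn{1}{0}{v}{1}
\]
generate $\Oc^1(K)$. They satisfy \eqref{eq:main}, \eqref{eq:two} and $(x_+(e_1)x_-(e_1))^3=-1$.
\end{lemma}
\begin{proof}
For $v,w,z\in V$, Zorn's product gives
\begin{align*}
x_+(v)\bigl(x_+(w)x_-(z)\bigr)&=\zorn{1-(v+w)\cdot z}{-v-w}{z+v\times w}{1}=x_+(v+w)\,x_-(z+v\times w),\\
x_-(v)\bigl(x_-(w)x_+(z)\bigr)&=\zorn{1}{-z-v\times w}{v+w}{1-(v+w)\cdot z}=x_-(v+w)\,x_+(z+v\times w).
\end{align*}
Relations \eqref{eq:main} and \eqref{eq:two} are special cases. The octonion $x_+(e_1)x_-(e_1)$ has trace $1$ and norm $1$, so its cube is $-1$.

Let $g=\left(\begin{smallmatrix}a&v\\f&b\end{smallmatrix}\right)\in\Oc^1(K)$. If $a=0$, then $f\neq0$, and the upper left entry of $x_+(w)g$ is nonzero for a suitable $w$. So we may assume that $a\neq0$. Then
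\[
x_-(-a^{-1}f)\,g=\zorn{a}{v}{0}{a^{-1}}.
\]
Choose $v_0,f_0$ with $v\in Kv_0$ and $v_0\cdot f_0=1$. The elements of $\Oc^1(K)$ with off-diagonal entries in $Kv_0$ and $Kf_0$ form a copy of $\SL_2(K)$. This group contains the last matrix and is generated by $x_+(Kv_0)$ and $x_-(Kf_0)$.
\end{proof}

\begin{theorem}\label{thm:paige}
For every field $K$, the relations \eqref{eq:main}, together with \eqref{eq:two} if $K=\F_2$, present $\Oc^1(K)$. Adding $(x_+(e_1)x_-(e_1))^3=1$ gives a presentation of $M^*(K)$.
\end{theorem}
\begin{proof}
Let $Q$ be the loop of Section \ref{sec:roots}. By Lemma \ref{lem:model} there is an epimorphism $Q\to\Oc^1(K)$. Proposition \ref{prop:spin} and Lemma \ref{lem:functor} then give epimorphisms
\[
\Spin_8(K)\longrightarrow\G(Q)\longrightarrow\G(\Oc^1(K)).
\]
Let $N$ be the kernel of the composition, and let $Z$ be the center of $\Spin_8(K)$. The group $\Spin_8(K)$ is perfect, its quotient by $Z$ is simple, and $Z$ has order $1$ in characteristic $2$ and order $4$ otherwise \cite{St68}. Since $\G(\Oc^1(K))\neq1$, we have $N\subseteq Z$, and the center of $\G(\Oc^1(K))$ is $Z/N$. In characteristic $\neq2$ this center contains the four distinct elements $1$, $E_1(-1)$, $E_2(-1)$ and $E_3(-1)$. So $N=1$ in every characteristic.

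Thus $\G(Q)\to\G(\Oc^1(K))$ is injective, and $Q\cong\Oc^1(K)$ by Lemma \ref{lem:functor}. By Lemma \ref{lem:model}, the additional relation factors out exactly $\{\pm1\}$.
\end{proof}

\begin{remark}
The field $\F_2$ is a true exception. There the relations \eqref{eq:main} are satisfied if every $x_\ep(v)$ with $v\neq0$ is sent to the generator of a group of order $2$, whereas $\Oc^1(\F_2)=M^*(\F_2)$ is simple of order $120$.
\end{remark}

The number of relations in Theorem \ref{thm:paige} grows with the field. For finite fields it can be bounded by combining triality with a theorem of Guralnick, Kantor, Kassabov and Lubotzky \cite[Theorem A]{GKKL}. They proved that every finite simple group of Lie type, except possibly ${}^2G_2(q)$, has a presentation with $2$ generators and at most $80$ relations.

\begin{theorem}\label{thm:bounded}
Every nonassociative finite simple Moufang loop has a presentation with $3$ generators and at most $430$ relations.
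\end{theorem}
\begin{proof}
By \cite{Li87} the loop is $M=M^*(\F_q)$ for some $q$, and by \cite{Vo03a} it is generated by three elements $a,b,c$. The proof of Theorem \ref{thm:paige} shows that $\G(\Oc^1(\F_q))\cong\Spin_8(\F_q)$, with center generated by the $E_i(-1)$. Hence $\G(M)$ is the simple group $D_4(q)$. It is generated by the six elements $E_i(a),E_i(b),E_i(c)$ with $i=1,2$.

Take a presentation of $\G(M)$ with two generators and at most $80$ relators. Write its generators as words in our six elements, and add six relations that express our elements in terms of those two words. We obtain a group presentation of $\G(M)$ on the six elements with at most $86$ relators.

In any Moufang loop with three chosen elements $a,b,c$, each of these relators evaluates to an autotopy $(A_1,A_2,A_3)$. The equalities
\begin{equation}\label{eq:five}
1A_2=1,\qquad 1A_3=1,\qquad aA_1=a,\qquad bA_1=b,\qquad cA_1=c
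\end{equation}
are loop relations in $a,b,c$, and they hold in $M$. Let $Q$ be the Moufang loop that they define as the relator varies; there are at most $5\cdot86=430$ of them. In $Q$, the first two equalities in \eqref{eq:five} show that $A_1=A_2=A_3$ is an automorphism, and the other three show that it is the identity. So $\G(Q)$ is a quotient of the finite group $\G(M)$. The epimorphism $\G(Q)\to\G(M)$ is therefore injective, and $Q\cong M$ by Lemma \ref{lem:functor}.
\end{proof}

In contrast with Theorem \ref{thm:paige}, these relations are not explicit, and we do not expect the constant to be sharp.

\section{Presentations of Chein loops}\label{sec:chein}

Let $Q$ be any Moufang loop and let $u\in Q$ with $u^2=1$. We begin by enlarging $\Sthree$ to a symmetric group on four letters. That $M(H,2)$ is related to the wreath product $H\wr\Sthree_4$ is known \cite{Ha07}. Generators like the $a_{ij}$ below are used by Rowen, Teicher and Vishne \cite{RTV05} to study Coxeter covers of symmetric groups.

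The elements $E_1(u),E_2(u),E_3(u)$ commute, have square $1$ and product $1$, and are permuted by $\Sthree$. Hence $\Sthree_4$ acts on $\G(Q)$ in such a way that $(123)$ acts as $\rho$, $(23)$ acts as $\sigma$, and $(14)(23)$ acts as conjugation by $E_1(u)$. By \eqref{eq:action} and \eqref{eq:aba}, $E_1(a)^{(14)}=E_1(ua^{-1}u)$. So $(14)$ fixes $E_1(a)$ precisely when $a$ belongs to
\[
P=\{a\in Q\mid (au)^2=1\}.
\]
This set is closed under powers. For $a\in P$ and $i\neq j$ we can define $a_{ij}=E_1(a)^\pi$, where $\pi\in\Sthree_4$ is either permutation that sends $2$ to $i$ and $3$ to $j$. Then $E_1(a)=a_{23}$, $E_2(a)=a_{31}$ and $E_3(a)=a_{12}$. The formulas of Section \ref{sec:triality} and their images under $\Sthree_4$ give, for distinct $i,j,k$,
\begin{equation}\label{eq:aij}
a_{ji}=a_{ij}^{-1}=(a^{-1})_{ij},\qquad a_{ij}a_{jk}=a_{jk}a_{ij}=a_{ik}.
\end{equation}

\begin{lemma}\label{lem:pairs}
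Let $a,c\in P$. Then $ac\in P$ if and only if $a_{ij}$ commutes with $c_{kl}$ whenever $\{i,j,k,l\}=\{1,2,3,4\}$. In that case $ca\in P$, the element $d(a,c)$ is fixed by all permutations of $\{2,3,4\}$, and
\begin{equation}\label{eq:ac}
(ac)_{23}=a_{43}\,c_{23}\,a_{24},\qquad (ac)_{21}=c_{21}\,d(a,c)^{-1}a_{21}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:product}, $E_1(ac)=a_{13}c_{23}a_{21}$. This element is fixed by $(14)$ if and only if it equals $a_{43}c_{23}a_{24}$. By \eqref{eq:aij}, that amounts to $a_{14}c_{23}=c_{23}a_{14}$. Applying $\Sthree_4$ we obtain the criterion, which is symmetric in $a$ and $c$. We have also obtained the first formula in \eqref{eq:ac}.

Assume that $ac\in P$. The element $d(a,c)=[a_{13},c_{21}]$ is fixed by $(23)$ by Lemma \ref{lem:assoc}. Its image under $(24)$ is $[a_{13},c_{42}c_{21}]$, which equals $d(a,c)$ because $c_{42}$ commutes with $a_{13}$. Finally, applying $(13)$ to $(ac)_{23}=a_{13}c_{23}a_{21}$ gives
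\[
(ac)_{21}=a_{31}c_{21}a_{23}=a_{13}^{-1}c_{21}a_{13}\,a_{21}=c_{21}\,d(a,c)^{-1}a_{21}.\qedhere
\]
\end{proof}

Let us call a subset $Y\subseteq P$ \emph{admissible} if $ab\in P$ and $(ab)c=a(bc)$ for all $a,b,c\in Y$.

\begin{proposition}\label{prop:admissible}
Every admissible set generates a group contained in $P$.
\end{proposition}
\begin{proof}
By Zorn's lemma it is enough to show that a maximal admissible set $Y$ is closed under inverses and products. Closure under inverses follows from \eqref{eq:aij}, Lemma \ref{lem:pairs} and Moufang's theorem.

Let $a,b,c,g,h\in Y$. By Lemma \ref{lem:assoc}, $d(a,c)$ commutes with $b_{23}$. By Lemma \ref{lem:pairs}, it then commutes with $b_{ij}$ for all distinct $i,j\in\{2,3,4\}$. The first formula in \eqref{eq:ac}, applied to $gh$, shows that $d(a,c)$ commutes with $(gh)_{23}$. So $a,gh,c$ associate, and by Moufang's theorem they do so in any order. Triples in which $gh$ occurs twice associate automatically.

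The second formula in \eqref{eq:ac} writes $(gh)_{21}$ as a product of three elements, each of which commutes with $b_{34}$. Thus $(gh)b$ and $b(gh)$ lie in $P$, and so does $(gh)^2$. Therefore $Y\cup\{gh\}$ is admissible, and $gh\in Y$.
\end{proof}

\begin{theorem}\label{thm:chein}
If $H$ has the group presentation $\langle X\mid R\rangle$, then $M(H,2)$ is presented by the generators $X\cup\{u\}$ and the relations $R$ and \eqref{eq:cheinrel}.
\end{theorem}
\begin{proof}
Let $Q$ be the loop with this presentation. The relations hold in $M(H,2)$, so there is a homomorphism $Q\to M(H,2)$ that is the identity on the generators.

By Lemma \ref{lem:pairs} and Moufang's theorem, the image of $X$ in $Q$ is admissible. By Proposition \ref{prop:admissible} it generates a group $A$ with $ugu=g^{-1}$ for all $g\in A$. The relations $R$ hold in $A$, so there is a homomorphism $H\to A$ that is the identity on $X$. As in \cite{Vo03b}, the Moufang identities give, for $g,h\in A$,
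\begin{align*}
g(hu)&=(ug^{-1}u)(hu)=u(g^{-1}h^{-1})=(hg)u,\\
(gu)h&=(gu)(uh^{-1}u)=(gh^{-1})u,\\
(gu)(hu)&=(ug^{-1})(hu)=u(g^{-1}h)u=h^{-1}g.
\end{align*}
These are the rules \eqref{eq:chein}. Hence $H\to A$ extends to a homomorphism $M(H,2)\to Q$ with $u\mapsto u$, and it is inverse to the first one.
\end{proof}

If $|X|=n$, the list \eqref{eq:cheinrel} consists of $1+n+\binom n2+\binom n3$ relations. For particular groups some of them may be redundant, but no shorter list works for all groups with $n$ generators. To see this we use code loops \cite{Gr86,CG90,Hs00}. Prescribe a sign for each of the
\[
N(m)=m+\binom m2+\binom m3
\]
squares $z_i^2$, commutators $[z_i,z_j]$ and associators $(z_i,z_j,z_k)$, where $1\le i<j<k\le m$ among the indices that occur. Then there is a Moufang loop with a central subgroup $\{\pm1\}$ and quotient $\F_2^m$ in which lifts $z_1,\dots,z_m$ of the standard basis realize these signs \cite{Hs00}.

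\begin{theorem}\label{thm:minimal}
Let $H$ be a free group of rank $n$. Every presentation of $M(H,2)$ has at least $n+1$ generators. Every presentation with $n+1$ generators has at least $1+n+\binom n2+\binom n3$ relations.
\end{theorem}
\begin{proof}
Put $m=n+1$. The loop $M(H,2)$ maps onto $M(\F_2^n,2)\cong\F_2^m$, which proves the first statement.

Form the direct product of the code loops for all $2^{N(m)}$ choices of signs. Let $C$ be the subloop generated by the diagonal elements $z_1,\dots,z_m$. It has a central elementary abelian $2$-subgroup $Z$ with $C/Z\cong\F_2^m$. The $N(m)$ squares, commutators and associators of the generators are independent in $Z$, so $|C|\ge2^{m+N(m)}$.

Consider a presentation of $M(H,2)$ with $m$ generators and $r$ relators. Its generators map to a basis of $\F_2^m$. Hence its relators, evaluated at $z_1,\dots,z_m$, lie in $Z$. If $Z_0$ is the subgroup that they generate, then $M(H,2)$ maps onto $C/Z_0$, and
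\[
|C/Z_0|\ge 2^{m+N(m)-r}.
\]
The image of $H$ in $C/Z_0$ is a group with $n$ generators in which squares and commutators are central and have order at most $2$. So it has at most $2^{2n+\binom n2}$ elements, and $C/Z_0$ has at most twice as many. Comparing the two bounds,
\[
r\ge N(n+1)-n-\binom n2=1+n+\binom n2+\binom n3 .\qedhere
\]
\end{proof}

\end{document}
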